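\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\dbar{\bar\partial}
\newcommand\pr{\mathrm{pr}}
\newcommand\vol{\mathrm{vol}}
\newcommand\POPAI{\mathrm{POPAI}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dist}{dist}

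\begin{document}

\title{K3 surfaces are not Oka in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the twistor family of a K3 surface contains no holomorphic family of nonconstant entire curves, even over a small disc.
Consequently, the Kuranishi family of a K3 surface is not an Oka map over any open set, although every K3 surface is now known to be Oka.
We also determine which families of punctured two-dimensional tori satisfy the same Picard theorem.
This gives a smooth morphism from a projective threefold onto a curve which has Oka fibers but is nowhere an Oka map.
These results answer negatively L\'arusson's question whether a proper holomorphic submersion with Oka fibers is an Oka map.
\end{abstract}

\maketitle

\section{Introduction}

Modern Oka theory, which goes back to Gromov \cite{Gromov}, asks when analytic problems on Stein spaces have only topological obstructions.
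Its basic objects are Oka manifolds and Oka maps (cf.\ \cite{Book}).
A holomorphic submersion is an \emph{Oka map} if it is a topological fibration and enjoys $\POPAI$, the parametric Oka property with approximation and interpolation for lifts of maps from Stein spaces.
Kusakabe \cite[Theorem 1.3]{Kusakabe} showed that $\POPAI$ is equivalent to convex ellipticity.
This means that, locally over the base, holomorphic maps from compact convex sets admit dominating fiberwise sprays defined on all of $\C^N$.

For manifolds, the Oka property has recently become much easier to verify.
An, Du, Guo, Wang and Xie \cite{ADGWX} proved that it follows from dominability at every point.
After Xie and Zhao \cite{XieZhao} had found the first Oka K3 surfaces, OpenAI \cite{OpenAI} proved that every K3 surface is Oka.
The following question asks whether such results automatically hold in families.

\begin{problem}[{L\'arusson \cite[\S1 and \S4]{Larusson}}]\label{problem:larusson}
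Is every proper holomorphic submersion with Oka fibers an Oka map?
\end{problem}

The answer is affirmative for fiber bundles \cite{OkaManifolds} and for families of tori \cite[Theorem 16]{Larusson}, and hence in relative dimension one.
Without properness, the question was raised by Forstneri\v{c} \cite[Question 1.3]{OkaMaps}.
In that case one obtains a counterexample by deleting the graph of a nonholomorphic function from $\D\times\C$ \cite[Example 6.6]{Survey}.
This construction has no analogue for compact fibers.

In this paper, we answer Problem \ref{problem:larusson} negatively in relative dimension two.
The obstruction comes from the variation of Hodge structure, and it rules out the following objects.

\begin{definition}
Let $\pi:Y\to S$ be a holomorphic submersion between complex manifolds.
A \emph{family of entire curves} of $\pi$ is a holomorphic map $F:U\times\C\to Y$ with $\pi\circ F=\pr_U$, where $U\subset S$ is a nonempty open set.
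It is \emph{trivial} if $F(t,\cdot)$ is constant for every $t\in U$.
\end{definition}

If $\pi$ enjoys $\POPAI$, then every vertical tangent vector of $Y$ is the velocity of some family of entire curves.
Indeed, it suffices to restrict a dominating spray over a local section to a line in $\C^N$.
Our main theorem is the following Picard theorem.

\begin{theorem}\label{theorem:twistor}
Let $\pi:Z\to\P^1$ be the twistor family of a K3 surface with a Ricci-flat K\"ahler metric.
Then every family of entire curves of $\pi$ is trivial.
\end{theorem}

\begin{corollary}\label{corollary:kuranishi}
Every family of entire curves of the Kuranishi family of a K3 surface is trivial.
In particular, neither a twistor family nor a Kuranishi family of K3 surfaces is an Oka map over any nonempty open subset of its base.
\end{corollary}

Thus each K3 surface carries entire curves in abundance, but not a single one of them deforms holomorphically along a twistor line.
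The corresponding statement for tori is false.
It becomes true for most families of tori once a section is deleted, and we can say exactly for which ones.

\begin{theorem}\label{theorem:tori}
Let $\cA\to U$ be a holomorphic family of two-dimensional complex tori over a disc, and let $\Gamma\subset\cA$ be a holomorphic section.
Then the following are equivalent.
\begin{enumerate}[(a)]
\item No nonzero class $\alpha\in H^2(\cA,\R)$ with $\alpha^2=0$ is of type $(1,1)$ on every fiber.
\item Every family of entire curves of $\cA\setminus\Gamma\to U$ is trivial.
\item Every family of entire curves of the blow-up $\Bl_\Gamma\cA\to U$ becomes trivial after blowing down.
\end{enumerate}
\end{theorem}

By contrast, the complement of finitely many sections in a \emph{constant} family of tori of dimension at least two always enjoys $\POPAI$ \cite[\S5.4]{Kusakabe}.
Theorem \ref{theorem:tori} gives a projective counterexample to Problem \ref{problem:larusson} which does not depend on \cite{OpenAI}.

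\begin{corollary}\label{corollary:projective}
There exists a smooth morphism from a projective threefold onto a projective curve whose fibers are all Oka, but which is not an Oka map over any nonempty open subset of the curve.
\end{corollary}

Even the basic Oka principle, with no approximation or interpolation, fails in these examples (Corollary \ref{corollary:basic}).
There is also a counterexample with Stein total space (Corollary \ref{corollary:stein}).

The two theorems share one mechanism.
As the complex structure varies, a holomorphic family of large discs is forced to sweep out a large volume in the underlying real four-manifold.
On a torus this is possible, but not while missing a point.
On a K3 surface it is prevented by the holonomy.
Our volume estimate was suggested by Prywes's theorem \cite{Prywes}, which implies that there is no nonconstant quasiregular map from $\R^4$ to a K3 surface.
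Since our maps have no distortion bound, we use a Bochner argument instead.

The paper is organized as follows.
In Section \ref{section:twistor}, we attach a potential to a family of entire curves in a twistor family.
Section \ref{section:volume} contains the volume estimate.
We prove Theorem \ref{theorem:twistor} in Section \ref{section:proof} and Theorem \ref{theorem:tori} in Section \ref{section:tori}.
The corollaries are derived in Section \ref{section:applications}.

\section{Twistor families}\label{section:twistor}

We first recall the twistor construction (cf.\ \cite{AHS,HKLR} and \cite[Chapter 14]{Besse}).
Let $(M,g)$ be a K3 surface with a Ricci-flat K\"ahler metric.
Its holonomy group is $\mathrm{SU}(2)$, and $g$ is K\"ahler for parallel complex structures $I$, $J$ and $K=IJ$.
Set $\omega=g(I\cdot,\cdot)$ and $\Omega=g(J\cdot,\cdot)+ig(K\cdot,\cdot)$.
Let $E$ be the Hermitian bundle $(TM,I)$ with the Levi-Civita connection $\nabla$.
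Its curvature $R$ is an anti-self-dual $2$-form with values in $\mathfrak{su}(E)$.

For $t\in\C$, define $\theta_t:TM\to E$ by $\theta_t(X)=X+t\,KX$, where $\C$ acts on $E$ through $I$.
Let $I_t$ be the complex structure for which $\theta_t$ is complex linear.
The part of the twistor space $Z$ over $\C\subset\P^1$ is $M\times\C$ with the complex structure $I_t\oplus i$.
A holomorphic symplectic form and the K\"ahler form of $(M,I_t)$ are
\[
\Omega_t=\Omega(\theta_t\cdot,\theta_t\cdot)=\Omega+2t\omega-t^2\bar\Omega,
\qquad
\omega_t=\frac{(1-|t|^2)\omega-\bar t\Omega-t\bar\Omega}{1+|t|^2}.
\]
With $\lambda=(1+|t|^2)^{-2}$, a direct computation gives
\begin{equation}\label{eq:derivatives}
\partial_t\Omega_t=2\omega_t+\frac{2\bar t}{1+|t|^2}\Omega_t,\qquad
\partial_{\bar t}\omega_t=-\lambda\Omega_t,\qquad
\lambda\,\Omega_t\wedge\bar\Omega_t=2\omega_t^2=4\vol_g.
\end{equation}

By rotating $(I,J,K)$, we may move any point of $\P^1$ to $t=0$.
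We therefore fix a family of entire curves
\[
F(t,w)=(u(t,w),t),\qquad (t,w)\in U\times\C,\qquad U=\{|t|<2r_0\},\quad 0<r_0\le\tfrac12 .
\]
The differential $du$ at $(t,w)$ is complex linear with respect to $I_t$.
For a form $\eta_t$ on $M$ depending on $t$, we write $u^*\eta_t$ for the form whose value at $(t,w)$ is the pullback of $\eta_t$ by $du$.
Set
\[
\sigma=u^*\omega_t,\qquad \nu=u^*\vol_g=\tfrac12\sigma^2,\qquad dV=i\,dt\wedge d\bar t\wedge i\,dw\wedge d\bar w.
\]
Then $\sigma=i\sum_{j,k\in\{t,w\}}\sigma_{j\bar k}\,dj\wedge d\bar k$ is a semipositive $(1,1)$-form, and its integral over a disc in a slice $\{t\}\times\C$ is the area of the image, counted with multiplicity.
Although $\sigma$ is not closed, it has a scalar potential.
The resulting Monge--Amp\`ere equation is a relative of Pleba\'nski's equations for hyperk\"ahler metrics \cite{Plebanski}.

\begin{lemma}\label{lemma:potential}
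There exists a smooth real function $\psi$ on $U\times\C$ with $\psi(\cdot,0)=0$ such that
\begin{align}
\sigma&=i\partial\dbar\psi+\bigl(2\lambda\psi+\sigma_{t\bar t}(t,0)\bigr)\,i\,dt\wedge d\bar t,\label{eq:potential}\\
\nu&=\lambda|\psi_w|^2\,dV.\label{eq:volume}
\end{align}
Moreover, $\partial\sigma=-\lambda\,d\bar t\wedge u^*\Omega_t$.
\end{lemma}

\begin{proof}
The last formula follows from \eqref{eq:derivatives}, since $\omega_t$ is closed on $M$.
Write the $(2,0)$-form $u^*\Omega_t$ as $2iG\,dt\wedge dw$.
By \eqref{eq:derivatives}, we have $d(u^*\Omega_t)=dt\wedge u^*\partial_t\Omega_t=2\,dt\wedge\sigma$.
This means that
\[
G_{\bar w}=\sigma_{w\bar w},\qquad G_{\bar t}=\sigma_{w\bar t}.
\]
As $\sigma_{w\bar w}$ is real, $G\,dw+\bar G\,d\bar w$ is closed on each slice.
Let $\psi(t,\cdot)$ be its primitive vanishing at $w=0$.
Then $\psi_w=G$, and \eqref{eq:volume} follows from \eqref{eq:derivatives}.
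Furthermore, $\sigma-i\partial\dbar\psi=f\,i\,dt\wedge d\bar t$ for a real function $f$.
Applying $\partial$, we obtain $f_w=2\lambda\psi_w$.
Hence $f-2\lambda\psi$ depends only on $t$, and evaluation at $w=0$ gives \eqref{eq:potential}.
\end{proof}

Write $w=x+iy$, and let $s=\theta_t(\partial_xu)$.
This is a section of $u^*E$ with $|s|^2=2(1+|t|^2)\sigma_{w\bar w}$.

\begin{lemma}\label{lemma:section}
The curvature $u^*R$ of $u^*E$ is of type $(1,1)$ and satisfies $u^*R\wedge\sigma=0$.
The section $s$ is holomorphic, that is, $\nabla^{0,1}s=0$.
\end{lemma}

\begin{proof}
An anti-self-dual form is of type $(1,1)$ for every $I_t$, and its product with $\omega_t$ vanishes.
This proves the first assertion.
The $E$-valued $1$-forms $\mathrm{id}$ and $K$ on $M$ are $d^\nabla$-closed, because $\nabla$ is torsion free and $K$ is parallel.
Hence $dt\wedge d^\nabla(u^*\theta_t)=0$.
Since $u^*\theta_t=s'\,dt+s\,dw$ for some section $s'$, we obtain $\nabla s\wedge dt\wedge dw=0$.
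\end{proof}

\section{Volume estimate}\label{section:volume}

In this section, we assume that $F$ is nontrivial, and $C$ denotes constants depending only on $g$.
The set $\{\nu>0\}$ is dense.
Indeed, if $\psi_w=0$ on an open set, then the holomorphic section $s$ vanishes there and hence everywhere.
On $\{\nu>0\}$, we measure all tensors with the Hermitian metric $u^*g$, whose fundamental form is $\sigma$.
Inequalities between smooth $4$-forms which are proved on this set hold everywhere by continuity.

For a real function $f$, set $\cE(f)=i\partial f\wedge\dbar f\wedge\sigma=\frac12|df|^2\nu$.
Similarly, set $\cE(t)=i\,dt\wedge d\bar t\wedge\sigma=|dt|^2\nu=\sigma_{w\bar w}\,dV$.
A \emph{cutoff} is a smooth compactly supported function $\kappa\ge0$ on $U\times\C$, and its capacity is
\[
\Capa(\kappa)=\int\bigl(\cE(\kappa)+\kappa^2\cE(t)\bigr).
\]
Our goal is the following estimate.
The essential point is that the derivative of $F$ enters only through its logarithm.

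\begin{proposition}\label{proposition:volume}
Let $\kappa$ be a cutoff, $a>0$ and $L\ge1$.
If $\log(1+a^2|s|^2)\le L$ on $\Supp\kappa$, then
\[
\int\kappa^2\nu\le CL\Capa(\kappa)+Ca^{-2}\int\kappa^2\sigma_{t\bar t}\,dV.
\]
\end{proposition}

We need two lemmas.
The first is a Caccioppoli inequality.

\begin{lemma}\label{lemma:caccioppoli}
Let $\kappa$ be a cutoff, $L\ge1$, and let $h$ be a smooth function near $\Supp\kappa$.
Assume that $0\le h\le L$ and $i\partial\dbar h\wedge\sigma\ge0$ on $\Supp\kappa$.
Then
\[
L\int\kappa^2\,i\partial\dbar h\wedge\sigma+\int\kappa^2\cE(h)\le CL^2\Capa(\kappa).
\]
\end{lemma}

\begin{proof}
Stokes' theorem applied to $\kappa^2(L+h)\,i\dbar h\wedge\sigma$ gives
\[
\int\kappa^2\bigl((L+h)\,i\partial\dbar h\wedge\sigma+\cE(h)\bigr)
=\int(L+h)\bigl(\kappa^2\,i\dbar h\wedge\partial\sigma-2\kappa\,i\partial\kappa\wedge\dbar h\wedge\sigma\bigr).
\]
We have $|\partial\sigma|\le C|dt|$ by Lemma \ref{lemma:potential}.
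Thus the integrand on the right is at most
\[
CL\bigl(\kappa^2|dt|+\kappa|d\kappa|\bigr)|dh|\,\nu
\le\tfrac12\kappa^2\cE(h)+CL^2\bigl(\cE(\kappa)+\kappa^2\cE(t)\bigr).\qedhere
\]
\end{proof}

The second lemma is the step which fails for flat tori.
Let $P\to M$ be the bundle of complex lines in $E$, identified with the unit sphere bundle of $\mathfrak{su}(E)$.
The connection splits $TP$ into a horizontal part $H$ and a vertical part $V$.

\begin{lemma}\label{lemma:holonomy}
There exists a smooth section $\alpha$ of $\Lambda^3H^*\oplus(\Lambda^2H^*\otimes V^*)$ such that the $\Lambda^4H^*$-component of $d\alpha$ is $\vol_g$.
\end{lemma}

\begin{proof}
Let $\xi$ be the tautological section of the pullback of $\mathfrak{su}(E)$ to $P$.
The $1$-form $\nabla\xi$ vanishes on $H$, and $d^\nabla\nabla\xi=[R,\xi]$.
Set $\alpha_0=-\langle[R,\xi]\wedge\nabla\xi\rangle$, a section of $\Lambda^2H^*\otimes V^*$.
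As $R$ is anti-self-dual, the horizontal component of $d\alpha_0$ is
\[
-\langle[R,\xi]\wedge[R,\xi]\rangle=q\,\vol_g,\qquad q=|[R,\xi]|^2.
\]
Since $g$ is not flat, the mean value $c$ of $q$ over $P$ is positive.

The functions on $P$ which restrict to polynomials of degree at most two on each sphere are the sections of a Euclidean vector bundle of finite rank over $M$.
This bundle has an induced metric connection, and $q$ is one of its sections.
Its parallel sections are the constants, because the holonomy group is transitive on the fibers of $P$.
By the Fredholm alternative, there is a section $f$ with $\nabla^*\nabla f=q-c$.
Regard $f$ as a function on $P$.
Let $d_Hf$ be the horizontal part of $df$, and let $*$ be the Hodge star of $H$.
The horizontal component of $d{*d_Hf}$ is $-(\nabla^*\nabla f)\vol_g$.
Hence $\alpha=(\alpha_0+{*d_Hf})/c$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:volume}]
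Set $v=as$ and $h=\log(1+|v|^2)$.
By Lemma \ref{lemma:section}, the curvature term in the Bochner formula for $i\partial\dbar h$ vanishes after multiplication by $\sigma$.
Therefore
\[
i\partial\dbar h\wedge\sigma=e^2\nu,\qquad
e^2=\frac{|\nabla^\perp v|^2}{1+|v|^2}+\frac{|\nabla^\parallel v|^2}{(1+|v|^2)^2},
\]
where $\nabla^\parallel v$ and $\nabla^\perp v$ are the components of $\nabla v$ parallel and orthogonal to $v$.

Choose a smooth function $\vartheta$ of $|v|$, with values in $[0,1]$, which vanishes for $|v|\le1/2$ and equals $1$ for $|v|\ge1$.
Then $|d\vartheta|\le Ce$.
On $\{|v|\ge1/2\}$, the line spanned by $v$ defines a lift $[v]$ of $u$ to $P$.
The horizontal part of its differential is an isometry, and the vertical part has norm at most $Ce$.
Consider the smooth $3$-form $\hat\alpha=\vartheta\,[v]^*\alpha$.
The form $\alpha$ has at most one vertical factor, and $d\alpha$ has at most two because $V$ has rank two.
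Lemma \ref{lemma:holonomy} thus gives
\[
|\hat\alpha|\le C(1+e),\qquad |d\hat\alpha-\vartheta\nu|\le C(e+e^2)\nu.
\]
It follows that
\begin{align*}
\kappa^2\vartheta\nu-d(\kappa^2\hat\alpha)
&\le C\bigl(\kappa^2(e+e^2)+\kappa|d\kappa|(1+e)\bigr)\nu\\
&\le\tfrac12\kappa^2\nu+C\bigl(\kappa^2\,i\partial\dbar h\wedge\sigma+\cE(\kappa)\bigr).
\end{align*}
Where $\vartheta\neq1$, we have $\sigma_{w\bar w}\le a^{-2}$.
Since $\nu\le\sigma_{w\bar w}\sigma_{t\bar t}\,dV$, this gives $(1-\vartheta)\nu\le a^{-2}\sigma_{t\bar t}\,dV$.
We multiply this by $\kappa^2$, add it to the previous inequality and integrate.
Lemma \ref{lemma:caccioppoli} completes the proof.
\end{proof}

\section{Picard theorem for twistor families: Proof of Theorem \ref{theorem:twistor}}\label{section:proof}

The volume is quadratic in $\psi$ by \eqref{eq:volume}, while the capacity will be linear in $\psi$.
To bound $\psi$ by means of Proposition \ref{proposition:volume}, we need a cutoff on whose support $\log|s|$ is much smaller than $\sup\psi$.
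We obtain it from the scarcity of rational curves in a twistor family.

\subsection{Discs of bounded area}

\begin{lemma}\label{lemma:discs}
There is a constant $C$, depending only on $g$, such that for each $m\ge1$ there exists a set $\Sigma_m\subset\{|t|\le2\}$ with $1\le\#\Sigma_m\le Cm^{22}$ and the following property.
If $|t|\le1$, $0<d\le1$ and $\dist(t,\Sigma_m)\ge d$, then every holomorphic map $f:\D\to(M,I_t)$ of area at most $m$ satisfies
\[
|f'(0)|\le\exp\bigl(Cm\log(2/d)\bigr).
\]
\end{lemma}

\begin{proof}
We use the mean value inequality and the estimate for long cylinders \cite[Lemmas 4.3.1 and 4.7.3]{McDuffSalamon}.
They give constants $\varepsilon_0,c,C>0$, uniform over the compact family of K\"ahler structures $I_t$, with the following properties.
\begin{enumerate}[(i)]
\item If $f$ has area at most $\varepsilon_0$ on $\{|w|<\rho\}$, then $|f'(0)|\le C/\rho$.
\item If $\ell\ge1$ and $f$ has area at most $\varepsilon_0$ on $\{e^{-\ell}\rho<|w|<e^\ell\rho\}$, then the loop $f|_{\{|w|=\rho\}}$ has length at most $Ce^{-c\ell}$.
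\end{enumerate}
Fix a norm on $H_2(M,\Z)\cong\Z^{22}$.
The class of a singular cycle of area at most $m+1$ has norm at most $C_1m$, where $C_1$ depends only on $g$.
For a class $\gamma$, the period $q_\gamma(t)=\int_\gamma\Omega_t$ is a polynomial of degree at most two.
Let $\Sigma_m$ consist of $0$ and the zeros in $\{|t|\le2\}$ of all nonzero polynomials $q_\gamma$ with $\|\gamma\|\le C_1m$.

Set $\ell=C_2\log(2/d)$ with a large constant $C_2$.
Among the annuli $\{e^{-2j\ell}<|w|<e^{-2(j-1)\ell}\}$ with $1\le j\le m/\varepsilon_0+1$, there is one on which $f$ has area at most $\varepsilon_0$.
Let $|w|=\rho$ be its middle circle.
Since $\log(1/\rho)\le Cm\ell$, it suffices by (i) to show that $f$ has area at most $\varepsilon_0$ on $\{|w|<\rho\}$.

Suppose that this fails.
By (ii), we can close up $f|_{\{|w|\le\rho\}}$ with a disc of area at most $Ce^{-2c\ell}$.
If $C_2$ is large, the resulting class $\gamma$ satisfies
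\[
\|\gamma\|\le C_1m,\qquad |q_\gamma(t)|\le Ce^{-2c\ell},\qquad \int_\gamma\omega_t\ge\tfrac34\varepsilon_0,
\]
where we have used $f^*\Omega_t=0$.
By \eqref{eq:derivatives}, $|q_\gamma'(t)|\ge\varepsilon_0$.
Hence $q_\gamma$ is nonzero and has a root within distance $2|q_\gamma(t)/q_\gamma'(t)|<d$ of $t$.
This root lies in $\Sigma_m$, which is a contradiction.
\end{proof}

\subsection{Growth of the potential}

Assume that $F$ is nontrivial.
Fix $T\ge1$, and for $0<r\le r_0$ set
\[
D(r)=\{|t|\le r,\ |w|\le e^{rT}\},\qquad \mu(r)=\max_{D(r)}\psi\ge0.
\]
In this subsection, the constants $c,C>0$ may depend on $g$, $F$ and $r_0$, but not on $T$, $r$, $\delta$ or $m$.

\begin{proposition}\label{proposition:growth}
If $r_0/2\le r<r+4\delta\le r_0$, then
\[
\mu(r)\le\tfrac12\mu(r+4\delta)+C\delta^{-170}T.
\]
\end{proposition}

\begin{proof}
Write $\mu=\mu(r+4\delta)$, and note that $\delta\le1/16$.
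Let $C_0\ge1$ be a bound for $\psi$ and $\sigma_{t\bar t}$ on $\{|t|\le r_0,\ |w|\le1\}$.
We may assume that $\mu(r)>\mu/2$ and $\mu\ge8C_0$.
We shall prove that $\mu\le C\delta^{-170}T$.
By \eqref{eq:potential}, the function $\Psi=\psi+3\mu|t|^2$ satisfies
\[
i\partial\dbar\Psi\ge\sigma,\qquad \Psi\le4\mu\qquad\text{on }D(r+4\delta).
\]

\smallskip\noindent\emph{Step 1: Mass bounds.}
Denote the mean over the circle $|w|=\rho$ by $\langle\cdot\rangle_\rho$.
Each function $\psi(t,\cdot)$ is subharmonic and vanishes at $0$.
Hence $0\le\langle\psi\rangle_\rho\le\mu$ for $|t|\le r+4\delta$ and $\rho\le e^{(r+4\delta)T}$.
By Jensen's formula, the area of $u(t,\cdot)$ on $\{|w|<\rho\}$ is $\pi\rho\,\partial_\rho\langle\psi\rangle_\rho$.
Since this area increases with $\rho$, we obtain
\begin{equation}\label{eq:vertical}
\int_{D(r+2\delta)}\sigma_{w\bar w}\,dV\le\frac{C\mu}{\delta T}.
\end{equation}
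We also have $\langle\sigma_{t\bar t}\rangle_\rho\le\partial_t\partial_{\bar t}\langle\Psi\rangle_\rho$ and $0\le\langle\Psi\rangle_\rho\le4\mu$.
Integrating by parts against a bump function in $t$, we obtain
\begin{equation}\label{eq:horizontal}
\int_{|t|\le r+2\delta}\langle\sigma_{t\bar t}\rangle_\rho\,i\,dt\wedge d\bar t\le C\delta^{-2}\mu,\qquad \rho\le e^{(r+4\delta)T}.
\end{equation}

Choose a smooth function $\chi_0:\R\to[0,1]$ which equals $1$ on $(-\infty,r+\delta]$, vanishes on $[r+2\delta,\infty)$ and satisfies $|\chi_0'|\le2/\delta$.
Set $\chi=\chi_0(|t|)\chi_0(T^{-1}\log|w|)$.
Then
\[
\cE(\chi)\le C\delta^{-2}\sigma_{w\bar w}\,dV+C(\delta T|w|)^{-2}\sigma_{t\bar t}\,dV,
\]
and the last term is needed only on an annulus of logarithmic width $\delta T$.
Thus \eqref{eq:vertical} and \eqref{eq:horizontal} give
\begin{equation}\label{eq:capacity}
\Capa(\chi)\le C\delta^{-3}\mu/T.
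\end{equation}

\smallskip\noindent\emph{Step 2: The cutoff.}
Let $m\ge1$ be a number to be chosen later.
Set $N=\#\Sigma_m$ and
\[
p(t)=\frac1N\sum_{t'\in\Sigma_m}\log\frac{|t-t'|}{3}.
\]
On the unit disc, $p$ is subharmonic and nonpositive, and its $L^1$-norm is bounded by an absolute constant.
Hence, for $\Lambda=C\delta^{-2}$, the set $\{|t|<1:p(t)<-\Lambda\}$ has area at most $\delta^2/2$.

Fix a smooth convex nondecreasing function $\tau$ which vanishes on $(-\infty,-2]$ and satisfies $\tau(-1)=1$.
Set
\[
\varphi=\tau\bigl(\Psi/\mu+p/\Lambda\bigr),\qquad \kappa=\chi\varphi.
\]
The function $\varphi$ is smooth and plurisubharmonic in the interior of $D(r+4\delta)$, and $0\le\varphi\le\tau(4)$.
Lemma \ref{lemma:caccioppoli} gives $\int\chi^2\cE(\varphi)\le C\Capa(\chi)$.
By \eqref{eq:capacity}, it follows that
\begin{equation}\label{eq:capacity2}
\Capa(\kappa)\le C\delta^{-3}\mu/T.
\end{equation}
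The definition of $\kappa$ shows the following.
\begin{enumerate}[(i)]
\item We have $\kappa\ge1$ on $D(r+\delta)\cap\{\psi\ge0,\ p\ge-\Lambda\}$.
\item On $\Supp\kappa$, we have $\psi\ge-5\mu$ and $p\ge-6\Lambda$. In particular, $\dist(t,\Sigma_m)\ge e^{-6\Lambda N}$ there.
\end{enumerate}

\smallskip\noindent\emph{Step 3: Upper bound for the volume.}
Let $(t,w_1)\in\Supp\kappa$.
The disc $\{t\}\times\{|w-w_1|\le\delta\}$ lies in $D(r+4\delta)$, so $\psi\le\mu$ on it, while $\psi(t,w_1)\ge-5\mu$.
By Jensen's formula, $u(t,\cdot)$ has area at most $m$ on the concentric disc of radius $\delta e^{-6\pi\mu/m}$.
We apply Lemma \ref{lemma:discs} to this disc with $d=e^{-6\Lambda N}$.
Since $m\Lambda N\le C\delta^{-2}m^{23}$, we obtain
\[
\log(1+e^{4T}|s|^2)\le L:=C\Bigl(T+\frac\mu m+\delta^{-2}m^{23}\Bigr)\qquad\text{on }\Supp\kappa.
\]
By \eqref{eq:horizontal}, $\int\kappa^2\sigma_{t\bar t}\,dV\le Ce^{2T}\delta^{-2}\mu$.
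Proposition \ref{proposition:volume} with $a=e^{2T}$, together with \eqref{eq:capacity2}, now gives
\begin{equation}\label{eq:upper}
\int\kappa^2\nu\le CL\delta^{-3}\mu/T.
\end{equation}

\smallskip\noindent\emph{Step 4: Lower bound for the volume.}
Take $(t_0,w_0)\in D(r)$ with $\psi(t_0,w_0)>\mu/2$.
The function $\psi(\cdot,w_0)+3\mu|\cdot-t_0|^2$ is subharmonic.
Hence the mean of $\psi(\cdot,w_0)$ over $\{|t-t_0|<\delta\}$ is at least $7\mu/16$.
As $\psi\le\mu$, the inequality $\psi(t,w_0)\ge\mu/4$ holds on at least a quarter of this disc.
Therefore the set
\[
B=\{t:|t-t_0|<\delta,\ \psi(t,w_0)\ge\mu/4,\ p(t)\ge-\Lambda\}
\]
has area at least $\delta^2/4$.

For $t\in B$, consider $f=\max\{\psi(t,\cdot)-C_0,0\}$.
This function is subharmonic, vanishes for $|w|\le1$ and satisfies $f(w_0)\ge\mu/8$.
Set $\rho=e^{(r+\delta)T}$.
Since $|w_0|\le e^{-\delta}\rho$, the Poisson inequality gives $\langle f\rangle_\rho\ge c\delta\mu$.
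Integrating along rays and using the Cauchy--Schwarz inequality, we obtain
\[
\int_{|w|<\rho}|\nabla f|^2\,dx\,dy\ge\frac{2\pi\langle f\rangle_\rho^2}{\log\rho}\ge\frac{c\delta^2\mu^2}{T}.
\]
On $\{f>0,\ |w|<\rho\}$, we have $|\nabla f|=2|\psi_w|$, and $\kappa\ge1$ by (i).
Integration over $B$ and \eqref{eq:volume} yield
\begin{equation}\label{eq:lower}
\int\kappa^2\nu\ge c\delta^4\mu^2/T.
\end{equation}

\smallskip\noindent\emph{Step 5: Conclusion.}
By \eqref{eq:upper} and \eqref{eq:lower}, there is a constant $C_3\ge1$, independent of $m$, such that
\[
\mu\le C_3\delta^{-7}\Bigl(T+\frac\mu m+\delta^{-2}m^{23}\Bigr).
\]
Taking $m=2C_3\delta^{-7}$, we conclude that $\mu\le C\delta^{-170}T$.
\end{proof}

We recall a standard iteration lemma.

\begin{lemma}[{cf.\ \cite[Lemma 1.1]{GiaquintaGiusti}}]\label{lemma:iteration}
Let $\mu\ge0$ be a bounded function on $[r_0/2,r_0]$, and let $k,B>0$.
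If $\mu(r)\le\frac12\mu(r')+B(r'-r)^{-k}$ whenever $r<r'$, then $\mu(r_0/2)\le CB$, where $C$ depends only on $k$ and $r_0$.
\end{lemma}

\begin{proof}
Iterate along the radii $r_0(1-\theta^j/2)$, $j\ge0$, where $\theta^k=2/3$.
The error terms form a geometric series of ratio $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:twistor}]
Suppose that the family $F$ fixed in Section \ref{section:twistor} is nontrivial.
Proposition \ref{proposition:growth} and Lemma \ref{lemma:iteration} give $\mu(r_0/2)\le CT$ for all $T\ge1$.
Thus $\psi(t,w)\le C\log(2+|w|)$ for $|t|\le r_0/2$.
By Jensen's formula, the entire curves $u(t,\cdot)$ with $|t|\le r_0/2$ have total area at most some $m\ge1$.

Let $|t|\le r_0/2$ and $t\notin\Sigma_m$.
We apply Lemma \ref{lemma:discs} to $w\mapsto u(t,w_1+\rho w)$ and let $\rho\to\infty$.
This shows that $s(t,w_1)=0$ for every $w_1\in\C$.
Hence the holomorphic section $s$ vanishes on an open set, and so it vanishes identically.
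This is a contradiction.
\end{proof}

\section{Picard theorem for punctured tori: Proof of Theorem \ref{theorem:tori}}\label{section:tori}

We may write the fibers of $\cA\to U$ as $\C^2/\Pi(t)\Z^4$ and take $\Gamma$ to be the zero section.
Here $\Pi$ is a holomorphic $2\times4$ matrix such that each $\Pi(t):\R^4\to\C^2$ is a real isomorphism.
For an oriented plane $W\subset\R^4$ with orthonormal basis $a_1,a_2$, consider the holomorphic function
\[
D_W(t)=\det\bigl(\Pi(t)a_1,\Pi(t)a_2\bigr).
\]
It vanishes at $t$ if and only if $\Pi(t)W$ is a complex line.
It is also the period of $dz_1\wedge dz_2$ on the homology class $a_1\wedge a_2$, so it vanishes at $t$ if and only if the Poincar\'e dual of this class is of type $(1,1)$.
The elements of $\Lambda^2\R^4$ with square zero are the decomposable ones.
Hence condition (a) says that $D_W\not\equiv0$ for every $W$.

The implication from (c) to (b) is clear.
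Suppose that (a) fails, so that $D_W\equiv0$ for some $W$.
Choose $b_0\in\R^4\setminus(\Z^4+W)$.
Then $\Pi(t)b_0+w\,\Pi(t)a_1$ lies in $\Pi(t)(b_0+W)$, and so defines a nontrivial family of entire curves of $\cA\setminus\Gamma\to U$.
Thus (b) implies (a).

It remains to prove that (a) implies (c).
Consider a family of entire curves of $\Bl_\Gamma\cA\to U$.
After translating $t$, we may assume that it is defined near $\{|t|\le r_0\}\times\C$, where $0<r_0\le1$.
We blow it down and lift it to a holomorphic map $F$ with values in $\C^2$.
Its \emph{Betti map} (cf.\ \cite{ACZ}) is $\beta(t,w)=\Pi(t)^{-1}F(t,w)\in\R^4$.
Note that
\begin{equation}\label{eq:betti}
\Pi(t)\,d\beta=dF-\Pi'(t)\beta\,dt
\end{equation}
is a $(1,0)$-form.

\begin{lemma}\label{lemma:lattice}
At a point where $\beta\in\Z^4$, the differential $d\beta$ is not invertible.
\end{lemma}

\begin{proof}
Let $\beta=\beta_0\in\Z^4$ at this point.
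Nearby, the pullback of the ideal of $\Gamma$ is generated by the two components of $F-\Pi\beta_0$.
If $d\beta$ were invertible, then this would be the maximal ideal by \eqref{eq:betti}.
But it is principal, because the map lifts to the blow-up.
\end{proof}

By (a) and the compactness of the Grassmannian, there are $k\ge1$ and $c>0$ such that $\max_{0\le j\le k}|D_W^{(j)}(t)|\ge c$ for all $W$ and $|t|\le r_0$.
Taylor's formula then gives $c',\rho_0>0$ such that
\begin{equation}\label{eq:order}
\max_{0\le\tau\le\rho}|D_W(t+\tau)|\ge c'\rho^k\qquad\text{for all }W,\ |t|\le r_0,\ 0<\rho\le\rho_0.
\end{equation}

Fix $T\ge1$ and replace $F(t,w)$ by $F(t,Tw)$.
This does not change $F(\cdot,0)$.
Set $\mu(r)=\max\{|F(t,w)|:|t|,|w|\le r\}$.

\begin{proposition}\label{proposition:growth2}
There is a constant $C$, independent of $T$, such that
\[
\mu(r)\le\tfrac12\mu(r+\delta)+C\delta^{-C}\qquad\text{whenever }r_0/2\le r<r+\delta\le r_0.
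\]
\end{proposition}

\begin{proof}
Write $\mu=\mu(r+\delta)$.
We may assume that $\mu\ge1$.
If $|F_w|\le\mu/2$ for $|t|,|w|\le r$, then $\mu(r)\le\max_{|t|\le r_0}|F(t,0)|+\mu/2$ and we are done.
Suppose therefore that $|F_w(z_0)|>\mu/2$ at some point $z_0=(t_0,w_0)$ of this polydisc.
We write $A\lesssim B$ if $A\le C\delta^{-C}B$ with $C$ independent of $T$, $r$ and $\delta$.
It suffices to prove that $\mu\lesssim1$.

Set $b=\beta/\mu$, and write $\Pi\,db=v_1\,dt+v_2\,dw$, so that $v_2=F_w/\mu$.
By the Cauchy estimates, the derivatives of $b$ of order at most three are $\lesssim1$ on the ball of radius $\delta/2$ about $z_0$.
Hence $|v_2|\ge1/4$ on a concentric ball $B$ whose radius $\rho_1\le\delta/4$ satisfies $\rho_1\gtrsim1$.

Let $\varepsilon$ be the smallest singular value of $db$ at a point $z\in B$, and suppose that $\varepsilon>0$.
Choose a bound $\Lambda\lesssim1$ for the second differential of $b$ such that $\varepsilon/(2\Lambda)\le\delta/4$.
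On the closed ball of radius $\varepsilon/(2\Lambda)$ about $z$, the differential $db$ is invertible.
By the inverse function theorem, the image of this ball contains a closed ball of radius $\varepsilon^2/(4\Lambda)$.
The image misses $\mu^{-1}\Z^4$ by Lemma \ref{lemma:lattice}, so $\varepsilon^2/(4\Lambda)\le1/\mu$.
Consequently,
\[
|\det(v_1,v_2)|\lesssim\mu^{-1/2}\qquad\text{on }B.
\]

Let $\xi$ be the real vector field on $B$ with $dt(\xi)=1$ and $dw(\xi)=-\langle v_1,v_2\rangle/|v_2|^2$.
Its derivatives of order at most two are $\lesssim1$, and
\[
|\Pi\,db(\xi)|=|\det(v_1,v_2)|/|v_2|\lesssim\mu^{-1/2}.
\]
The second derivatives of $db(\xi)$ are $\lesssim1$.
By Taylor's formula with increment $\mu^{-1/4}\rho_1/2$, its first derivatives are $\lesssim\mu^{-1/4}$ on the concentric ball of radius $\rho_1/2$.

Let $\phi_\tau$ be the flow of $\xi$.
There is $\rho\le\rho_0$ with $\rho\gtrsim1$ such that, for $0\le\tau\le\rho$, the point $\phi_\tau(z_0)$ stays in this smaller ball and $|d\phi_\tau(z_0)|\le2$.
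Since $b\circ\phi_\tau-b=\int_0^\tau db(\xi)\circ\phi_{\tau'}\,d\tau'$, we obtain
\begin{equation}\label{eq:flow}
|d(b\circ\phi_\tau)-db|\lesssim\mu^{-1/4}\qquad\text{at }z_0.
\end{equation}

Let $W$ be the image of the $w$-plane under $db$ at $z_0$.
The restriction of $db$ to this plane is uniformly injective, because $|v_2|\ge1/4$.
The flow $\phi_\tau$ maps the slice $t=t_0$ into the slice $t=t_0+\tau$.
Hence $\Pi(t_0+\tau)\,d(b\circ\phi_\tau)$ maps the $w$-plane at $z_0$ into a complex line.
By \eqref{eq:flow}, it follows that $|D_W(t_0+\tau)|\lesssim\mu^{-1/4}$ for $0\le\tau\le\rho$.
Comparison with \eqref{eq:order} gives $\rho^k\lesssim\mu^{-1/4}$, and therefore $\mu\lesssim1$.
\end{proof}

By Lemma \ref{lemma:iteration}, $\mu(r_0/2)$ is bounded independently of $T$.
Thus the original map $F$ is bounded on $\{|t|\le r_0/2\}\times\C$, and it is independent of $w$ by Liouville's theorem.
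This proves (c) and completes the proof of Theorem \ref{theorem:tori}.

\section{Applications}\label{section:applications}

\subsection{Families of K3 surfaces}

\begin{proof}[Proof of Corollary \ref{corollary:kuranishi}]
The Kuranishi family of a K3 surface is complete at every point $b$ of its base, and the fiber over $b$ has a Ricci-flat K\"ahler metric (cf.\ \cite[Chapters 6 and 7]{Huybrechts}).
Near $t=0$, the twistor family of this fiber is therefore the pullback of the Kuranishi family by a holomorphic map sending $0$ to $b$.
A family $F$ of entire curves defined near $b$ pulls back to one of the twistor family.
By Theorem \ref{theorem:twistor}, $F(b,\cdot)$ is constant.
The last assertion follows because an Oka map with positive-dimensional fibers has nontrivial families of entire curves.
\end{proof}

\begin{remark}
The twistor space $Z$ is itself Oka.
Indeed, the restriction of $TZ$ to a twistor line is $\mathcal O(2)\oplus\mathcal O(1)^{2}$, so the deformations of these lines give local families of rational curves whose velocities span $TZ$.
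This implies the Oka property by \cite[Theorem 1.3 and Lemma 2.1]{ADGWX}.
Combined with \cite{OpenAI}, this shows that the source, the target and all fibers of $Z\to\P^1$ are Oka, although the map is nowhere Oka.
\end{remark}

\subsection{Projective and Stein examples}

\begin{proof}[Proof of Corollary \ref{corollary:projective}]
Consider the fine moduli space of principally polarized abelian surfaces with level $3$ structure.
It has dimension three, and the boundary of its Satake compactification has dimension one.
A general complete intersection curve $S$ in the compactification is smooth and misses the boundary.
By the Lefschetz theorem \cite[Part II, \S5.1]{GoreskyMacPherson}, $\pi_1(S)$ surjects onto the fundamental group of the moduli space.
Hence the monodromy group of the induced abelian scheme $\cA\to S$ is Zariski dense in $\mathrm{Sp}_4$.

Let $U\subset S$ be a disc.
By analytic continuation, the real classes which are of type $(1,1)$ on all fibers over $U$ form a monodromy invariant subspace of $H^2$.
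The representation $H^2$ is the sum of the line spanned by the polarization and the irreducible five-dimensional primitive part.
The latter is not contained in $H^{1,1}$.
So the subspace is spanned by the polarization, whose square is positive.
Thus condition (a) of Theorem \ref{theorem:tori} holds over every disc.

Let $Y$ be the blow-up of $\cA$ along the zero section.
Then $Y$ is a projective threefold, and $Y\to S$ is smooth.
Its fibers are abelian surfaces blown up at a point, and these are Oka \cite[\S6.4]{Book}.
By Theorem \ref{theorem:tori}, every family of entire curves of $Y\to S$ has zero velocity outside the exceptional divisor.
Hence $Y\to S$ is not an Oka map over any nonempty open set.
\end{proof}

\begin{remark}
An explicit family satisfying (a) is given by $\Pi(t)=(1_2,\tau(t))$, where
\[
\tau(t)=\begin{pmatrix}i+t&t^2\\ t^2&i+t^3\end{pmatrix}
\]
and $|t|$ is small.
Indeed, the periods $1$, $\tau_{11}$, $\tau_{12}$, $\tau_{22}$ and $\det\tau=-1+it+it^3$ are linearly independent over $\R$.
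Hence the only real classes which stay of type $(1,1)$ are the multiples of the polarization.
\end{remark}

\begin{corollary}\label{corollary:stein}
There exists a holomorphic submersion from a Stein manifold onto a disc which is a smooth fiber bundle with Oka fibers, but is not an Oka map over any nonempty open set.
\end{corollary}

\begin{proof}
Let $Y\subset\P^n$ be as in the previous proof.
The pairs consisting of a point of $\P^n$ and a hyperplane not containing it form an affine variety, which is a bundle over $\P^n$ with fiber $\C^n$.
Let $Y'\to Y$ be the restriction of this bundle to $Y$.
The preimage in $Y'$ of a disc $U\subset S$ is Stein.
The fibers of $Y'\to S$ are $\C^n$-bundles over Oka manifolds, so they are Oka \cite[Theorem 5.6.5]{Book}.
Every family of entire curves of $Y'\to S$ projects to one of $Y\to S$.
Thus not all vertical tangent vectors are velocities of such families, over any open subset of $U$.
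\end{proof}

\subsection{Failure of the basic Oka principle}

\begin{corollary}\label{corollary:basic}
Let $\pi$ be a twistor family of K3 surfaces or the morphism $Y\to S$ constructed above, and let $U$ be a disc in the base.
Then there is a Stein manifold $Q$ such that $\pr_U:U\times Q\to U$ has a continuous lift along $\pi$ which is not homotopic to any holomorphic lift.
\end{corollary}

\begin{proof}
For the twistor family, take $Q=\mathrm{SL}_2(\C)/\C^*$, which is homotopy equivalent to the $2$-sphere.
The group $\mathrm{SL}_2(\C)$ is generated by its one-parameter subgroups.
By Theorem \ref{theorem:twistor}, every holomorphic lift is therefore constant along $Q$.
On the other hand, every element of $\pi_2(M)\cong\Z^{22}$ is realized by a continuous lift.

For $Y\to S$, take $Q=\C^*$.
By Theorem \ref{theorem:tori}, every holomorphic lift becomes constant along $Q$ after blowing down.
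Every element of the fundamental group $\Z^4$ of the fiber is realized by a continuous lift, and blowing down preserves this group.
\end{proof}

Our proof of Theorem \ref{theorem:twistor} uses the scalar potential of Lemma \ref{lemma:potential}, which is special to twistor families.
It does not treat arbitrary one-parameter families of K3 surfaces.
Theorem \ref{theorem:tori} suggests what the general obstruction should be.

\begin{problem}
Suppose that a family of K3 surfaces over a disc has a nontrivial family of entire curves.
Must some nonzero real cohomology class be of type $(1,1)$ on every fiber?
\end{problem}

\end{document}
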